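\documentclass[a4paper]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}

\title[$C^k$ regularity of patches]{Persistence and loss of $C^k$ regularity for patches: a classification for odd homogeneous kernels in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

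\begin{abstract}
We study patch solutions of transport equations in $\R^d$, $d\ge2$, whose velocity is given by a nonzero smooth odd kernel $K$, homogeneous of degree $1-d$. For every integer $k\ge1$ we prove that $C^k$ regularity of the boundary persists if and only if $k\ge2$ and $K(x)$ is parallel to $x$ for all $x$. The same criterion holds for $C^{k-1,1}$. This extends the classification of Cantero and Maga\~na, which concerns $d=k=2$ and linear transforms of the Newtonian gradient. It also shows that Euler vortex patches are ill-posed in $C^1$, a question left open by Kiselev and Luo. For the Euler and aggregation equations we prove more: the boundary of a generic $C^1$ patch is nowhere Lipschitz at every nonzero time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a characteristic function is carried by a velocity that it generates by convolution, the dynamics reduces to the motion of a hypersurface. For a large class of kernels this hypersurface keeps its $C^{1,\alpha}$ regularity, $0<\alpha<1$, for all time. The purpose of this paper is to determine what happens at integer orders of regularity.

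The equation under study is
\begin{equation}\label{eq:transport}
\begin{cases}
\partial_t\rho+v\cdot\nabla\rho=0,\\
v(\cdot,t)=K*\rho(\cdot,t),\\
\rho(\cdot,0)=\chi_{D_0},
\end{cases}
\end{equation}
with $D_0\subset\R^d$ a bounded domain and $d\ge2$. Throughout the paper,
\begin{equation}\label{eq:K}
K\in C^\infty(\R^d\setminus\{0\};\R^d)\quad\text{is odd and homogeneous of degree }1-d.
\end{equation}
A \emph{patch solution} is a measurable family of open sets $D_t$, bounded locally uniformly in time, such that $D_t=\Phi_t(D_0)$, where $\Phi$ is the flow of $v=K*\chi_{D_t}$. This field is bounded and log-Lipschitz, so $\Phi_t$ is a well-defined homeomorphism of $\R^d$.

Let $N$ be the fundamental solution of the Laplacian. The kernel $K_{\mathrm{BS}}=\nabla^\perp N=x^\perp/(2\pi|x|^2)$ gives the planar Euler equation, and $K_{\mathrm{Ag}}=-\nabla N$ gives the aggregation transport equation. In these two cases the patch solution is the weak solution of Yudovich \cite{Y} and, after a change of time, that of Bertozzi, Laurent and L\'eger \cite{BLL}. The three-dimensional quasi-geostrophic equation and the Cauchy transport equation are also covered by \eqref{eq:K}.

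Global $C^{1,\alpha}$ regularity is due to Chemin \cite{Ch} and to Bertozzi and Constantin \cite{BC} for Euler, to Bertozzi, Garnett, Laurent and Verdera \cite{BGLV} for aggregation, and to Cantero, Mateu, Orobitg and Verdera \cite{CMOV} for all kernels \eqref{eq:K}. Kiselev and Luo \cite{KL} asked whether vortex patches are ill-posed in $C^k$ and $C^{k-1,1}$ for integers $k\ge1$. They proved this for $k=2$, expected their method to apply to larger $k$, and left $C^1$ open. Lee \cite{Lee} obtained local existence when the tangent has a suitable logarithmic modulus of continuity, and also lists the $C^1$ case as open. In the presence of corners more is known. Elgindi and Jeong \cite{EJe} proved several ill-posedness results, including loss of regularity for odd-odd configurations, and Elgindi and Jo \cite{EJo} showed that an acute corner turns into a cusp, in the sense that the density of the patch at scale $r$ and at a time $t(r)\to0$ tends to zero.

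Cantero and Maga\~na \cite{CM} discovered that the answer depends on the kernel. They proved that planar aggregation patches stay $C^2$, or $C^{1,1}$, and that a planar kernel $L(\nabla N)$ with $L$ linear has this property only when $L$ is a multiple of the identity. As they point out, these are the kernels in their family for which $K(x)$ is parallel to $x$. We call $K$ \emph{central} if it has this property, that is, if
\[
K(x)=\Omega(x)\,x
\]
with $\Omega$ scalar, even and homogeneous of degree $-d$. Central kernels form an infinite-dimensional space, and they need not be gradients or invariant under rotations. Our first theorem extends the persistence result of \cite{CM} to all of them, in all dimensions and at all orders $k\ge2$.

\begin{theorem}[Persistence]\label{thm:persistence}
Let $K$ be central and $k\ge2$. If $D_0\subset\R^d$ is a bounded domain of class $C^k$ (respectively $C^{k-1,1}$), then the unique patch solution $D_t$ of \eqref{eq:transport} is of class $C^k$ (respectively $C^{k-1,1}$) for every $t\in\R$.
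\end{theorem}

The main result says that there is no other case of persistence.

\begin{theorem}[Classification]\label{thm:classification}
Let $d\ge2$ and $k\ge1$, let $K\not\equiv0$ satisfy \eqref{eq:K}, and let $\mathcal C$ be either $C^k$ or $C^{k-1,1}$. The class $\mathcal C$ is preserved by \eqref{eq:transport} if and only if $k\ge2$ and $K$ is central. In every other case there are $T>0$ and a domain $D_0$ of class $\mathcal C$, homeomorphic to a ball, which has a unique global patch solution and for which $D_t$ is not of class $\mathcal C$ for any $0<|t|<T$.
\end{theorem}

If $k\ge2$, or if $K$ is central, a single example serves for both classes: $D_0$ is $C^k$ and $D_t$ is not $C^{k-1,1}$. For $k=1$ and a general non-central kernel we use one example for $C^1$ and another for the Lipschitz class. Since $C^1$ and Lipschitz data lie outside the theory of \cite{CMOV}, existence and uniqueness for these examples are part of what has to be proved.

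For the two model equations the loss of regularity at $k=1$ is typical, and it occurs at all points and all times.

\begin{theorem}[Generic $C^1$ patches]\label{thm:generic}
Let $K=K_{\mathrm{BS}}$ and $d=2$, or $K=K_{\mathrm{Ag}}$ and $d\ge2$. Let $\Sigma\subset\R^d$ be a smooth compact connected hypersurface. There is a residual set of $C^1$ embeddings of $\Sigma$ into $\R^d$ such that the patch solution starting from the enclosed domain has the following property: for every $t\ne0$, there is no point of $\partial D_t$ near which $D_t$ is a Lipschitz domain.
\end{theorem}

By contrast, the $C^2$ vortex patch constructed in \cite{KL} becomes $C^2$ again at the times $t\in2\pi\mathbb Z$, in our normalization.

For $k\ge2$ the mechanism is linear, and it is the one found in \cite{KL,CM}. The normal component of a $k$-th derivative of the parametrization is driven by the singular integral with kernel $n(x)\cdot K(x-y)$ on the boundary, and the singularity cancels for all tangent planes exactly when $K$ is central. For $k=1$ the mechanism is nonlinear. We add to a smooth boundary a crease whose angle is of order $\eps$, and keep it on about $1/\eps$ dyadic scales. The perturbation is small in $C^1$, but it changes the velocity gradient by an amount of order one. As $\eps\to0$, the velocity gradient at scale $e^{-\ell/\eps}$, regarded as a function of time, solves an ordinary differential equation in $\ell$, in which the shape of the crease acts as a control. We choose the control so that the normal at a prescribed time turns through a definite angle from one scale to another, and then superpose infinitely many creases.

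An effective system in the logarithm of the scale was introduced for corners of vortex patches in \cite{EJe}, and justified on a vanishing time scale in \cite{EJo}. Ours is a small-angle counterpart, valid on fixed time intervals and for every kernel. The gluing of local norm inflations is in the spirit of Bourgain and Li \cite{BL}.

\subsection{Outline of the paper}
Section~\ref{sec:cde} collects the estimates for the contour dynamics. We prove $W^{k,p}$ regularity in Section~\ref{sec:sobolev} and Theorem~\ref{thm:persistence} in Section~\ref{sec:persistence}. Section~\ref{sec:general} settles the case $k\ge2$ of Theorem~\ref{thm:classification}. The equation across scales is derived in Section~\ref{sec:scales} and analyzed in Section~\ref{sec:turning}. Section~\ref{sec:C1} contains the case $k=1$ and the proof of Theorem~\ref{thm:generic}.

\subsection{Notation and conventions}
We set $m=d-1$ and write points of $\R^m$ as $y=(y_1,y')$. If $d=2$ there is no variable $y'$, and integrals in $y'$ are to be omitted. A domain is of a given class near a boundary point if, near that point and in some orthonormal coordinates, it is the subgraph of a function of that class.

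A \emph{parametrization} is a bi-Lipschitz map $X$ from a smooth compact Riemannian manifold $\Sigma$ onto the boundary of a bounded Lipschitz domain $D$. It is \emph{regular} if it is $C^{1,1/2}$. A domain of class $C^k$ or $C^{k-1,1}$, $k\ge2$, has a parametrization of the same class, as a graph over a nearby smooth hypersurface. Points $a,b\in\Sigma$ are called labels, $|a-b|$ is their distance, and $\Delta Y=Y(a)-Y(b)$. The letter $W$ denotes a smooth vector field on $\Sigma$. Norms of $\nabla X$ are computed with a fixed finite family of such fields spanning the tangent spaces.

We write $\nu(a)$ for the outer unit normal at $X(a)$, and $\cN(a)$ for $\nu(a)$ times the Jacobian of $X$. For a $d\times m$ matrix $M$ we define $\cN(M)\in\R^d$ by $\cN(M)\cdot w=\det(M,w)$, so that
\begin{equation}\label{eq:cofactor}
\cN(GM)=(\det G)\,G^{-T}\cN(M)\qquad\text{for invertible }G.
\end{equation}
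In a chart, $\cN(b)\diff b$ equals $\pm\cN(\nabla X(b))$ times Lebesgue measure. We say that $X$ is a \emph{graph near $0$} if, in a chart, $X(a)=(a,f(a))$ for small $a$ and $D$ lies below this graph. In that case we take the metric of $\Sigma$ to be Euclidean near $0$, and then $\cN(a)=\cN(\nabla X(a))$.

\section{Contour dynamics}\label{sec:cde}

We use two known results. The first is the main theorem of \cite{CMOV}, in the form proved in Section~2 of that paper.

\begin{theorem}[\cite{CMOV}]\label{thm:CMOV}
If $X_0$ is a regular parametrization of $\partial D_0$, there is a global patch solution whose velocity is Lipschitz, locally uniformly in time. The maps $X_t=\Phi_t\circ X_0$ are regular parametrizations of $\partial D_t$, and $X\in C^1(\R;C^{1,1/2}(\Sigma))$.
\end{theorem}

We call $X$ a \emph{regular solution}. It solves $\partial_tX=F(X)$, where $F(X)=(K*\chi_D)\circ X$.

Fix a smooth function $\zeta$ with $\zeta=0$ on $[0,1/2]$ and $\zeta=1$ on $[1,\infty)$, and set
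\[
K_r(x)=\zeta(|x|/r)K(x),\qquad \Gamma_r=-r\partial_rK_r=r^{-m}\Gamma(\cdot/r).
\]
The function $\Gamma$ is smooth, odd and supported in the unit ball. The second result is that convolution with $K_r$ is bounded on $L^p$ of the boundary of a bounded Lipschitz domain for $1<p<\infty$, with a bound depending only on $K$, $p$ and the Lipschitz character \cite{CDM,Dav}.

\subsection{The velocity gradient at a given scale}
For a regular parametrization $X$ define
\[
A_r(a)=\nabla(K_r*\chi_D)(X(a))=-\int_\Sigma K_r(\Delta X)\otimes\cN(b)\diff b,\qquad \Lambda(X)=\sup_{a,\,r}|A_r(a)|.
\]
Since $\|\nabla^2K_r\|_{L^1}\le C/r$ and $\|K-K_r\|_{L^1}\le Cr$, we have
\begin{equation}\label{eq:lip}
|\Delta A_r|\le C|\Delta X|/r,\qquad |\Delta F(X)|\le(C+\Lambda(X))\,|\Delta X|,
\end{equation}
where the second bound is obtained by taking $r=|\Delta X|$. Thus a bound for $\Lambda$ along a solution controls the growth of its bi-Lipschitz constant.

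Let $S=\{a_1=0,\ |a'|\le r_0\}$ be a small disc in a Euclidean chart (a point if $d=2$), and let $\sd(a)=\dist(a,S)$. A \emph{weight} is a nonincreasing function $\mu:(0,\infty)\to[1,\infty)$ such that $\omega(r)=r^{1/2}\mu(r)$ is nondecreasing. We write $\mu(a)=\mu(\sd(a))$ and
\[
[Y]_\mu=\sup_{a\ne b\text{ in }\Sigma\setminus S}\frac{|Y(a)-Y(b)|}{|a-b|^{1/2}(\mu(a)+\mu(b))}.
\]
The weight $\mu\equiv1$ gives the $C^{1/2}$ seminorm. From $\mu(\varrho)\le\mu(r)(1+(r/\varrho)^{1/2})$ and $\int_{B(a,r)}\sd^{-1/2}\le Cr^m(\sd(a)+r)^{-1/2}$ we get, with $C$ independent of $\mu$,
\begin{equation}\label{eq:A1}
\int_{B(a,r)}\mu(b)\diff b\le Cr^m\mu(\sd(a)+r)\le Cr^m\mu(a).
\end{equation}

\begin{lemma}[Change of scale]\label{lem:flat}
With $C$ depending on $X$ and $\mu$ only through the bi-Lipschitz constant and $[\nabla X]_\mu$,
\begin{equation}\label{eq:flat}
|r\partial_rA_r(a)|\le Cr^{1/2}\mu(\sd(a)+r).
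\end{equation}
Moreover, if $|a-\tilde a|\le r$, $0<\varrho\le r$, $\mu(\sd(a)+\varrho)\le\mu(r)$ and $\omega(r)\le1$, then
\begin{equation}\label{eq:near}
|A_\varrho(a)-A_r(\tilde a)|\le C\omega(r)^{2/3}.
\end{equation}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:dA}
-r\partial_rA_r(a)=\nabla\Gamma_r*\chi_D(X(a))=\int_\Sigma\Gamma_r(X(b)-X(a))\otimes\cN(b)\diff b.
\end{equation}
This is bounded, so we may take $r$ small and work in a chart. Put $\bar\mu=\mu(\sd(a)+r)$. By \eqref{eq:A1} there is $a^*\in B(a,r)$ with $\mu(a^*)\le C\bar\mu$. Let $M=\nabla X(a^*)$. Again by \eqref{eq:A1}, the mean of $|\nabla X-M|$ on $B(a,Csr)$ is at most $Cs^{-1/2}r^{1/2}\bar\mu$ for $0<s\le1$. Integrating in $s$, the mean of $|X(b)-X(a)-M(b-a)|$ on $B(a,Cr)$ is at most $Cr^{3/2}\bar\mu$. The last integral in \eqref{eq:dA} vanishes when $X$ is replaced by the linear map $M$, because $\Gamma$ is odd. Subtracting the two integrals gives \eqref{eq:flat}.

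Under the additional hypotheses, \eqref{eq:flat} gives $|A_\varrho(a)-A_r(a)|\le C\omega(r)$. Passing through the scale $\lambda r$, $\lambda\ge1$, and using \eqref{eq:lip}, we find $|A_r(a)-A_r(\tilde a)|\le C\lambda^{1/2}\omega(r)+C/\lambda$. Take $\lambda=\omega(r)^{-2/3}$.
\end{proof}

With $\mu\equiv1$ the lemma shows that $A_r$ converges as $r\to0$ to a continuous matrix $A$, with $|A-A_r|\le Cr^{1/2}$. Along a regular solution, $A$ and $\Lambda$ are therefore continuous in time. Define
\[
L_XY(a)=\int_\Sigma K(\Delta X)\;\cN(b)\cdot(Y(b)-Y(a))\diff b.
\]
With $K_r$ in place of $K$ this is $A_rY+\int K_r(\Delta X)\,\cN(b)\cdot Y(b)\diff b$. These truncations are uniformly bounded on $L^p$ and converge on H\"older functions. Hence they converge strongly, $L_X$ is bounded on $L^p$, and
\begin{equation}\label{eq:Lpv}
L_XY=AY+\lim_{r\to0}\int_\Sigma K_r(\Delta X)\,\cN(b)\cdot Y(b)\diff b.
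\end{equation}
For the same reasons $L_X$ depends continuously on $X\in C^{1,1/2}$ in the strong operator topology. Finally, $W((K_r*\chi_D)\circ X)=A_r\,WX$ and $\cN\cdot WX=0$, so
\begin{equation}\label{eq:WF}
WF(X)=A\,WX=L_X(WX).
\end{equation}
In view of \eqref{eq:cofactor}, a regular solution satisfies
\begin{equation}\label{eq:normal}
\partial_t\nabla X=A\,\nabla X,\qquad \partial_t\cN=(\tr A)\cN-A^T\cN.
\end{equation}

The next lemma is a weighted boundary version of the commutator estimate in \cite{BC}. We write $L_X^{r}$ for the operator $L_X$ with $K-K_r$ in place of $K$.

\begin{lemma}[Weighted estimate]\label{lem:weighted}
If $a,\tilde a\notin S$ and $r\ge|a-\tilde a|$, then
\begin{equation}\label{eq:split}
L_XY(a)-L_XY(\tilde a)=L^r_XY(a)-L^r_XY(\tilde a)+A_r(\tilde a)(Y(a)-Y(\tilde a))+\mathcal E,
\end{equation}
where $|\mathcal E|\le C|a-\tilde a|r^{-1/2}\mu(a)[Y]_\mu$. Moreover,
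\[
[L_XY]_\mu\le C(1+\Lambda(X))[Y]_\mu .
\]
The constants are independent of $\mu$ and depend on $X$ only through its bi-Lipschitz constant.
\end{lemma}

\begin{proof}
The identity holds with
\[
\mathcal E=\int_\Sigma\bigl[K_r(X(a)-X(b))-K_r(X(\tilde a)-X(b))\bigr]\,\cN(b)\cdot(Y(b)-Y(a))\diff b.
\]
The bracket is at most $C|a-\tilde a|(r+|a-b|)^{-m-1}$. Summing over dyadic annuli around $a$ and using \eqref{eq:A1} gives the bound for $\mathcal E$. In the same way $|L_X^rY(a)|\le Cr^{1/2}\mu(a)[Y]_\mu$. The last assertion follows by taking $r=|a-\tilde a|$.
\end{proof}

Suppose that $X$ is a regular solution and that $\partial_tY=L_XY+R$ in $L^{3/2}(\Sigma)$ on a compact interval containing $0$, with $[Y(0)]_\mu<\infty$ and $R$ bounded in $C^{1/2}$. The Picard iterates converge to $Y$ in the norm $\|\cdot\|_{L^{3/2}}+[\cdot]_\mu$. So the equation holds pointwise off $S$, and
\begin{equation}\label{eq:gronwall}
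[Y(t)]_\mu\le C\Bigl([Y(0)]_\mu+\sup_s[R(s)]_\mu\Bigr),
\end{equation}
with $C$ controlled by the length of the interval, the initial bi-Lipschitz constant and $\sup_s\Lambda(X_s)$.

\subsection{Stability}

\begin{lemma}[Weak--strong stability]\label{lem:stability}
Let $X$ be a regular solution and $T,\eta>0$. There is $\delta>0$ with the following property. If $\tilde X_0$ is a parametrization of $\partial\tilde D_0$ and $\|\tilde X_0-X_0\|_\infty\le\delta$, then every patch solution starting from $\tilde D_0$ satisfies, for $|t|\le T$,
\[
\|\tilde\Phi_t-\Phi_t\|_\infty+\|\tilde v(t)-v(t)\|_\infty\le\eta,\qquad \tilde D_t\triangle D_t\subset\{\dist(\cdot,\partial D_t)\le\eta\}.
\]
In particular, regular solutions are unique among all patch solutions.
\end{lemma}

\begin{proof}
By homotopy invariance of the winding number modulo $2$, the set $\tilde D_0\triangle D_0$ lies within distance $\delta$ of $\partial D_0$. Let $\tilde\Phi_t$ be any homeomorphism, let $\tilde D_t=\tilde\Phi_t(\tilde D_0)$, and put $e=\|\tilde\Phi_t-\Phi_t\|_\infty+C\delta$, where $C$ bounds the Lipschitz constant of $\Phi_t$. If $\tilde\Phi_t(x)\in\tilde D_t\triangle D_t$, then either $x\in\tilde D_0\triangle D_0$, or exactly one of $\Phi_t(x)$ and $\tilde\Phi_t(x)$ belongs to $D_t$. In both cases $\tilde\Phi_t(x)$ is within distance $e$ of $\partial D_t$. If $e\le1/2$, the $e$-neighborhood of $\partial D_t$ meets a ball of radius $r$ in measure at most $C\min(r^d,er^m,e)$. Therefore
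\begin{equation}\label{eq:osgood}
\|K*\chi_{\tilde D_t}-v(t)\|_\infty\le Ce\log(1/e).
\end{equation}
For a patch solution, \eqref{eq:osgood} and the Lipschitz bound for $v$ give $e(t)\le C\delta+C|\int_0^te\log(1/e)|$ as long as $e\le1/2$. Osgood's lemma finishes the proof.
\end{proof}

We also need to know that a perturbation has little effect on $A$ away from its support, however large $A$ becomes on the support. For vortex patches, propagation of regularity away from a singular set is due to Danchin \cite{Dan}.

\begin{lemma}[Locality]\label{lem:local}
Let $X^j$ and $X$ be regular solutions. Suppose that $X^j_0\to X_0$ uniformly and that $X_0^j=X_0$ on a fixed neighborhood of a label $a$. Then $A^j(a,t)\to A(a,t)$ and $\nabla X^j_t(a)\to\nabla X_t(a)$, locally uniformly in $t\in\R$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $0\in\partial D$ be a boundary point of a regular domain, with normal $n$ and matrix $A$. Suppose that
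\begin{equation}\label{eq:trap}
|n\cdot x|\le|x|\,(P|x|)^\alpha\qquad\text{for all }x\in\partial D,
\end{equation}
where $P>0$ and $0<\alpha\le1/4$. We claim that if $x\in\partial D$, $r=|x|$ and $\beta=(Pr)^\alpha\le1$, then
\begin{equation}\label{eq:taylor}
|v(x)-v(0)-Ax|\le C_0r\beta\bigl(1/\alpha+\log(1/\beta)\bigr),\qquad C_0=C_0(K).
\end{equation}
The vector on the left is
\[
\int_0^\infty\bigl[\Gamma_\varrho*g(x)-\Gamma_\varrho*g(0)-\nabla\Gamma_\varrho*g(0)\,x\bigr]\frac{\diff\varrho}{\varrho}
\]
with $g=\chi_D$. First take for $g$ the indicator $g_0$ of $\{n\cdot x<0\}$. Then $\Gamma_\varrho*g_0(x)=\varrho\,\gamma(n\cdot x/\varrho)$, where $\gamma$ is smooth and bounded, and $\gamma'(0)=0$ since $\Gamma$ is odd. The integral is therefore at most $C|n\cdot x|\le Cr\beta$.

Now take $g=\chi_D-g_0$. The complement of the region \eqref{eq:trap} consists of two convex sets which do not meet $\partial D$, so $g$ is supported in that region. For $\varrho\le r$, the first two terms of the bracket are at most $C\min(\varrho,r\beta)$, and
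\begin{equation}\label{eq:pointflat}
|\nabla\Gamma_\varrho*g(0)|\le C(P\varrho)^\alpha .
\end{equation}
For $\varrho\ge r$, Taylor's formula bounds the bracket by $Cr^2\varrho^{-1}(P\varrho)^\alpha$. Integration gives \eqref{eq:taylor}. Since \eqref{eq:pointflat} holds for all $\varrho$, we also get $|A-A_\varrho|\le C(P\varrho)^\alpha/\alpha$.

\emph{Step 2.} Consider a regular solution with $|A(a,t)|\le\Lambda_0$ on $[0,T]$, and put the origin at $X_t(a)$. Let $\alpha(t)=\frac14e^{-C_0t}$ and $P(t)=P_0e^{C_1t}$, where $C_1\alpha(T)>3\Lambda_0+5C_0/\alpha(T)$. We claim that if \eqref{eq:trap} holds strictly for $x\ne0$ at time $0$, then it does so on $[0,T]$.

It holds strictly for small $x\neq0$, uniformly in time, because the solution is $C^{1,1/2}$. If the claim fails, there is thus a first time at which equality holds, at some $x=X_t(b)-X_t(a)\ne0$. There $\beta\le1$, and \eqref{eq:taylor} gives $|\dot r|/r\le\Lambda_0+2C_0/\alpha$. By \eqref{eq:normal},
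\[
\tfrac{\mathrm d}{\mathrm dt}(n\cdot x)=(n\cdot An)(n\cdot x)+n\cdot(\dot x-Ax).
\]
Using \eqref{eq:taylor} again,
\[
\frac{\mathrm d}{\mathrm dt}\log\frac{|n\cdot x|}{r\beta}\le3\Lambda_0+\frac{5C_0}{\alpha}+(C_0\alpha+\dot\alpha)\log\frac1{Pr}-C_1\alpha<0.
\]
This is impossible at a first time of equality.

\emph{Step 3.} Let $\Lambda_0=1+\sup_{[0,T]}|A(a,\cdot)|$. For large $j$ the initial domains coincide in a fixed ball around $X_0(a)$, so one $P_0$ works for all of them. By Steps 1 and 2,
\[
|A^j(a,t)-A(a,t)|\le C\varrho^{\alpha(T)}+|A^j_\varrho(a,t)-A_\varrho(a,t)|,\qquad0<\varrho\le1,
\]
at $t=0$ and for as long as $|A^j(a,\cdot)|\le\Lambda_0$. For fixed $\varrho$ the last term tends to zero uniformly on $[0,T]$, by Lemma~\ref{lem:stability}. A continuity argument gives $A^j(a,\cdot)\to A(a,\cdot)$ uniformly on $[0,T]$. Negative times follow by changing $K$ to $-K$, and the convergence of $\nabla X^j$ follows from \eqref{eq:normal}.
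\end{proof}

\section{\texorpdfstring{$W^{k,p}$}{Wkp} regularity}\label{sec:sobolev}

We gain derivatives from the invariance of the equation under relabeling, an idea that goes back to Ebin and Marsden \cite{EM}.

\begin{prop}[Equation for the highest derivatives]\label{prop:sobolev}
Let $k\ge2$ and let $X_0$ be a $C^{k-1,1}$ parametrization. Then $X_t$ is bounded in $W^{k,p}$ for every $p<\infty$, locally uniformly in time. For any smooth vector fields, $Y=W_1\cdots W_kX$ solves
\begin{equation}\label{eq:top}
\partial_tY=L_XY+R
\end{equation}
in $L^p$, where $R$ is bounded in $C^{1/2}$ locally uniformly in time.
\end{prop}

\begin{proof}
\emph{Step 1: a formula.} Let $V=W_1\cdots W_l$, and suppose first that $X$ is smooth. We differentiate \eqref{eq:WF} by the rule
\[
W\int_\Sigma P(a,b)\diff b=\int_\Sigma\bigl(W_a+W_b+\operatorname{div}W(b)\bigr)P(a,b)\diff b,
\]
which is obtained by moving $b$ along the flow of $W$. All the integrands are $O(|a-b|^{1-m})$, and we find
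\begin{equation}\label{eq:VF}
VF(X)=L_X(VX)+R_V(X).
\end{equation}
Here $R_V=0$ if $l=1$. If $l\ge2$, then $R_V(X)$ is a finite sum of terms
\begin{equation}\label{eq:Rterm}
\int_\Sigma\nabla^jK(\Delta X)[\Delta V_1X,\dots,\Delta V_jX]\;\bigl(\Delta V_0X\cdot g(b)\bigr)\diff b,\qquad0\le j\le l-1,
\end{equation}
where each $V_i$ is a product of at least one and at most $l-1$ vector fields, and $g$ is a linear combination, with smooth coefficients, of derivatives of $\cN$ of order at most $l-1$.

Let $l\ge2$ and $X\in W^{l,p}$ with $p\ge2(l+1)m$. Then $g\in L^p$ and $V_iX\in C^{1-m/p}$. The kernel $P(a,b)$ acting on $g$ in \eqref{eq:Rterm} satisfies
\[
|P(a,b)|\le C|a-b|^{1-m-lm/p}.
\]
If $|a-b|\ge2|a-\tilde a|$, then $P(a,b)-P(\tilde a,b)$ satisfies the same bound multiplied by $(|a-\tilde a|/|a-b|)^{1-m/p}$. H\"older's inequality on this region and on its complement shows that $R_V(X)$ is H\"older continuous with exponent $1-(l+1)m/p\ge1/2$. The same bounds show that $R_V$ is continuous from $W^{l,p}$ to $L^\infty$. By approximation, \eqref{eq:VF} holds for $W^{l,p}$ parametrizations.

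\emph{Step 2: induction.} Suppose that $1\le l<k$ and that $X_t$ is locally bounded in $C^{l,1/2}$, as is the case for $l=1$. Let $\varphi_s$ be the flow of a smooth vector field on $\Sigma$. Then $\tilde X=X\circ\varphi_s$ is also a solution, and $Z=\tilde X-X$ satisfies $\|Z\|_{W^{l-1,p}}\le C|s|$. For $V$ of order $l$,
\[
\partial_tVZ=L_X(VZ)+(L_{\tilde X}-L_X)V\tilde X+R_V(\tilde X)-R_V(X).
\]
We have $|\Delta V\tilde X|\le C|a-b|^{1/2}$, and the functions $V_iX$, $V_i\tilde X$ are Lipschitz. So the last three terms together are bounded by
\[
C\int_\Sigma|a-b|^{1/2-m}\Bigl(\sum_{i<l}\frac{|\Delta\nabla^iZ|}{|a-b|}+\sum_{i\le l}|\nabla^iZ(b)|\Bigr)\diff b.
\]
By Minkowski's inequality in charts, this has $L^p$ norm at most $C\|Z\|_{W^{l,p}}$. Since $X_0\in C^{l,1}$, Gronwall's lemma gives $\|Z(t)\|_{W^{l,p}}\le C|s|$. Hence $X_t$ is locally bounded in $W^{l+1,p}$ for all $p<\infty$, and Step 1 gives \eqref{eq:top} at order $l+1$. If $l+1<k$, the initial value of $Y$ is Lipschitz. Then \eqref{eq:gronwall} with $\mu\equiv1$ bounds $X_t$ in $C^{l+1,1/2}$, and the induction continues.
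\end{proof}

The regularity of the boundary is seen only by the normal part of the highest derivatives.

\begin{lemma}\label{lem:geometric}
Let $k\ge2$, $p>m$, and let $X\in W^{k,p}$ be a parametrization of $\partial D$. If all the functions $\cN\cdot W_1\cdots W_kX$ are continuous, then $D$ is of class $C^k$. They are all bounded if and only if $D$ is of class $C^{k-1,1}$.
\end{lemma}

\begin{proof}
The map $X$ is a $C^{k-1}$ embedding, so graph coordinates on $\partial D$ and charts of $\Sigma$ differ by $C^{k-1}$ diffeomorphisms. Thus $D$ is $C^k$ (respectively $C^{k-1,1}$) exactly when $\nu\in C^{k-1}$ (respectively $W^{k-1,\infty}$). Apply $\partial^\gamma$, $|\gamma|=k-1$, to $\nu\cdot\partial_iX=0$ and $|\nu|^2=1$. We find that $\partial^\gamma\nu\cdot\partial_iX+\nu\cdot\partial^\gamma\partial_iX$ and $\partial^\gamma\nu\cdot\nu$ are continuous. The lemma follows, since $\partial_1X,\dots,\partial_mX,\nu$ is a continuous frame.
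\end{proof}

\section{Persistence of \texorpdfstring{$C^k$}{Ck} regularity}\label{sec:persistence}

\begin{proof}[Proof of Theorem~\ref{thm:persistence}]
Take $X_0$ in the class of $D_0$, and let $\psi=\cN\cdot W_1\cdots W_kX$. Since $K$ is central and $X_t\in C^{1,1/2}$,
\[
|\cN(a)\cdot K(\Delta X)|=|\Omega(\Delta X)|\,|\cN(a)\cdot\Delta X|\le C|a-b|^{1/2-m}.
\]
We combine \eqref{eq:top}, \eqref{eq:Lpv} and \eqref{eq:normal}. The two terms containing $\cN\cdot AY$ cancel, and
\[
\partial_t\psi=(\tr A)\psi+g,\qquad g(a)=\int_\Sigma\cN(a)\cdot K(\Delta X)\,\psi(b)\diff b+\cN(a)\cdot R(a).
\]
By Proposition~\ref{prop:sobolev}, $\psi$ is locally bounded in $L^p$ with $p>2m$. Hence $g$ is continuous in $a$, and bounded locally uniformly in time. With $J=\exp\int_0^t\tr A$ we obtain
\begin{equation}\label{eq:psi}
\psi(t)=J(t)\psi(0)+J(t)\int_0^t\frac{g(s)}{J(s)}\diff s.
\end{equation}
The function $J$ and the integral are continuous on $\Sigma$. So $\psi(t)$ is continuous, or bounded, whenever $\psi(0)$ is. Lemma~\ref{lem:geometric} concludes the proof.
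\end{proof}

\begin{remark}
Formula \eqref{eq:psi} extends the formula for the curvature in \cite[Section 4]{CM}. It shows that discontinuities of the $k$-th derivatives of the boundary stay attached to their labels.
\end{remark}

\section{General kernel}\label{sec:general}

Let $M=(z,E)$ be an injective $d\times m$ matrix with first column $z$. We define
\[
\bar K(M)=\int_{\R^{m-1}}K(z+Ey')\diff y',\qquad B(M)=\nabla_z\bar K(z,E),\qquad q(M)=\pi\,\cN(M)\cdot\bar K(M).
\]
These are smooth functions of $M$. As a function of $z$, the vector $\bar K$ is homogeneous of degree $-1$ and invariant under translations by $\ran E$. Hence
\begin{equation}\label{eq:B}
B(M)z=-\bar K(M),\qquad B(M)E=0.
\end{equation}
If $K$ is central, then $q=0$ and
\begin{equation}\label{eq:Omegabar}
\bar K(M)-\bar\Omega(M)z\in\ran E,\qquad\text{where }\ \bar\Omega(M)=\int_{\R^{m-1}}\Omega(z+Ey')\diff y'.
\end{equation}

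\begin{lemma}\label{lem:nondeg}
If $K$ is not central, then $q(M)\ne0$ for some isometry $M$. If $K\not\equiv0$ is central, then $\bar\Omega(M)\ne0$ for some isometry $M$.
\end{lemma}

\begin{proof}
For $d=2$ this is immediate. Otherwise, the change of variables $\xi=(1,y')/|(1,y')|$ gives
\[
q(M)=\pi\int_{S^{m-1}\cap\{\xi_1>0\}}\cN(M)\cdot K(M\xi)\diff\xi,\qquad
\bar\Omega(M)=\frac12\int_{S^{m-1}}\Omega(M\xi)\,|\xi_1|\diff\xi.
\]
As $M$ rotates within a fixed hyperplane, these are the hemispherical transform of an odd function and the cosine transform of an even function. Both transforms are injective on continuous functions of the stated parity \cite[Section 3.4]{Gr}. Thus, if $q$ vanishes on all isometries, then $n\cdot K(x)=0$ whenever $n\perp x$, and $K$ is central. If $\bar\Omega$ vanishes on all isometries, then $\Omega=0$.
\end{proof}

For $c\in\mathbb C$ and $y_1\neq0$ put
\[
\Psi_c(y)=\frac\pi2(\operatorname{Re}c)(\sgn y_1-1)+(\operatorname{Im}c)\log|y_1|.
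\]
The next proposition shows that, at small scales, \eqref{eq:top} rotates the coefficient $c$. It replaces the rotation of the curvature and its Hilbert transform used in \cite{KL,CM}. We state it for sequences of solutions because it will also be applied when $k=1$.

Given a matrix function $\sA(t)$ and an injective $d\times m$ matrix $M_0$, we define $G,M,J,\vartheta$ by
\begin{equation}\label{eq:GMJ}
\partial_tG=\sA G,\quad G(0)=\mathrm{Id},\quad M=GM_0,\quad J=\det G,\quad\vartheta(t)=\int_0^tq(M).
\end{equation}

\begin{prop}[Small-scale profile]\label{prop:profile}
Let $X^j$ be regular solutions whose initial data are graphs in a fixed chart containing $S$. Let $\mu_j$ be weights, and let $\partial_tY^j=L_{X^j}Y^j+R^j$ on compact intervals $I_j$ with $0\in I_j\subset[-T,T]$. Assume that the bi-Lipschitz constant of $X^j$ and the quantities $\Lambda(X^j)$, $[\nabla X^j]_{\mu_j}$, $[Y^j]_{\mu_j}$, $\|R^j\|_{C^{1/2}}$ are bounded on $I_j$, uniformly in $j$. Let $a^j\in S$ and $r_j\to0$ satisfy $\mu_j(r_j)\to\infty$ and $\omega_j:=r_j^{1/2}\mu_j(r_j)\to0$. Set
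\[
U^j(y,t)=\omega_j^{-1}\bigl(Y^j(a^j+r_jy,t)-Y^j(a^j+r_je_1,t)\bigr),
\]
and define $G^j,M^j,J^j,\vartheta^j$ by \eqref{eq:GMJ}, with $\sA^j=A^j_{r_j}(a^j,\cdot)$ and $M_0^j=\nabla X_0^j(a^j+r_je_1)$. If $\cN(M_0^j)\cdot U^j(y,0)\to\Psi_c(y)$ whenever $y_1\ne0$, then for all such $y$,
\[
\sup_{t\in I_j}\bigl|\cN(M^j(t))\cdot U^j(y,t)-J^j(t)\Psi_{c\exp(i\vartheta^j(t))}(y)\bigr|\to0.
\]
\end{prop}

\begin{proof}
Let $\mu_*(y)=1+|y_1|^{-1/2}$. Since $\mu_j(a^j+r_jy)\le\mu_j(r_j)\mu_*(y)$, we have
\begin{equation}\label{eq:Ubound}
U^j(e_1,t)=0,\qquad|U^j(y,t)-U^j(\tilde y,t)|\le C|y-\tilde y|^{1/2}(\mu_*(y)+\mu_*(\tilde y)).
\end{equation}
By Lemma~\ref{lem:weighted}, $\partial_tU^j$ satisfies the same bound. It suffices to prove the conclusion along a subsequence of any given subsequence. Outside $I_j$ we extend $\sA^j$ by zero and $U^j$ as a constant in time. We may assume that $I_j$ converges to an interval $I$, that $\sA^j\rightharpoonup\sA$ weakly-$*$ in $L^\infty$, and that $M_0^j\to M_0$. Then $G^j,M^j,J^j,\vartheta^j$ converge uniformly to the quantities \eqref{eq:GMJ}. We may also assume that $U^j\to U$ locally uniformly on $\{y_1\ne0\}\times[-T,T]$.

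Put $\tilde a^j=a^j+r_je_1$, so that $\sd(\tilde a^j)=r_j$. By Lemma~\ref{lem:flat}, both $A^j(\tilde a^j)$ and $A^j_{\lambda r_j}(\tilde a^j)$ equal $\sA^j+o(1)$ on $I_j$, for fixed $\lambda\ge1$. Hence $\nabla X^j(\tilde a^j)=M^j+o(1)$ by \eqref{eq:normal}. As $\omega_j\to0$, the bound for $[\nabla X^j]_{\mu_j}$ gives $\nabla X^j(a^j+r_jy)=M^j+o(1)$ for each $y$ with $y_1\ne0$. In particular, $r_j^{-1}(X^j(a^j+r_jy)-X^j(a^j))=M^jy+o(1)$.

We apply \eqref{eq:split} with $a=a^j+r_jy$, $\tilde a=\tilde a^j$ and $r=\lambda r_j$, and divide by $\omega_j$. The term $\mathcal E$ contributes $O_y(\lambda^{-1/2})$, and $R^j$ contributes $O_y(1/\mu_j(r_j))$. In the terms $L^r_X$ we use dominated convergence, which is justified by \eqref{eq:Ubound}. On $I$ we obtain
\[
\partial_tU(y)=\sA U(y)+T_\lambda U(y)-T_\lambda U(e_1)+O_y(\lambda^{-1/2}),
\]
where $T_\lambda U(y)=\int_{\R^m}(K-K_\lambda)(Mx)\,\cN(M)\cdot(U(y-x)-U(y))\diff x$. By \eqref{eq:cofactor}, the function $\Psi=\cN(M)\cdot U/J$ therefore satisfies
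\begin{equation}\label{eq:limit}
\Psi(y,t)=\Psi_c(y)+\lim_{\lambda\to\infty}\int_0^t\bigl(Q_\lambda\Psi(y)-Q_\lambda\Psi(e_1)\bigr),
\end{equation}
where $Q_\lambda$ is principal value convolution with the odd kernel $\cN(M)\cdot(K-K_\lambda)(M\,\cdot)$. The proof of Lemma~\ref{lem:weighted} applies to this kernel on $\R^m$, with the term $A_r$ equal to zero by oddness. It gives $[Q_\lambda\Psi]_{\mu_*}\le C[\Psi]_{\mu_*}$ uniformly in $\lambda$. By Gronwall's lemma, \eqref{eq:limit} has at most one solution with $[\Psi]_{\mu_*}$ bounded.

It remains to exhibit this solution. If $g$ depends only on $y_1$, integration in $x'$ gives
\[
Q_\lambda g(y_1)=\frac1\pi\int_0^\infty\bigl(g(y_1-s)-g(y_1+s)\bigr)\,\phi(s/\lambda)\frac{\diff s}{s},
\]
where $\phi$ is continuous, compactly supported, and $\phi(0)=q(M)$. Recall that $\int_0^\infty\log|\frac{1+s}{1-s}|\frac{\mathrm ds}s=\frac{\pi^2}2$. Modulo constants, it follows that as $\lambda\to\infty$
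\[
Q_\lambda\bigl(\tfrac\pi2\sgn y_1\bigr)\to q(M)\log|y_1|,\qquad Q_\lambda(\log|y_1|)\to-q(M)\,\tfrac\pi2\sgn y_1.
\]
So $\Psi_{c\exp(i\vartheta(t))}$ solves \eqref{eq:limit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification} for $k\ge2$]
By Theorem~\ref{thm:persistence} we may assume that $K$ is not central. By Lemma~\ref{lem:nondeg} there are orthonormal coordinates in which $q(e_1,\dots,e_m)\ne0$. Take a smooth convex domain that coincides with $\{x_d<0\}$ near the origin, and replace the flat piece by the graph of $\chi(a)h(a_1)$. Here $\chi$ is a cutoff with small support, equal to $1$ near $0$, and
\[
h^{(k)}(x)=\frac\pi2\,\frac{\sgn x}{\log(1/|x|)},\qquad h(0)=\dots=h^{(k)}(0)=0.
\]
The resulting domain $D_0$ is of class $C^k$.

Let $S$ contain $\{a_1=0\}\cap\operatorname{supp}\chi$. Let $\mu(r)=r^{-1/2}/\log(1/r)$ for $r\le e^{-2}$, extended by a constant. This is a weight. Put $Y=W^kX$, where $W=\partial_1$ near $\operatorname{supp}\chi$. Then $[Y(0)]_\mu<\infty$, so $[Y(t)]_\mu$ is locally bounded by Proposition~\ref{prop:sobolev} and \eqref{eq:gronwall}. We apply Proposition~\ref{prop:profile} to this one solution, with $a^j=0$, $r_j=2^{-j}$ and $c=1$. At $y=e_1/2$ it gives
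\[
\cN(0,t)\cdot\bigl(Y(2^{-j-1}e_1,t)-Y(2^{-j}e_1,t)\bigr)=-\frac{J(t)\sin\vartheta(t)+o(1)}{j},
\]
where $J>0$ and $\vartheta(t)=\int_0^tq(\nabla X_s(0))\diff s$.

There is $T>0$ such that $\sin\vartheta(t)\ne0$ for $0<|t|<T$. For these times the sum over $j$ diverges. Also $|Y(2^{-j}e_1,t)|\le Cj$ and $|\cN(2^{-j}e_1,t)-\cN(0,t)|\le C2^{-j/2}$. Hence $\cN\cdot Y$, which is continuous off $S$, is unbounded. By Lemma~\ref{lem:geometric}, $D_t$ is not of class $C^{k-1,1}$.
\end{proof}

\section{The equation across scales}\label{sec:scales}

Let $I$ be a compact interval with $0$ as an endpoint. A \emph{background} is a pair $(\xi,\sA^0)$ with $\xi\in\R^m$ and $\sA^0\in C(I;\R^{d\times d})$. A \emph{control} is a pair of smooth real functions $s(\ell),u(\ell)$ that vanish for $\ell\le\ell_0$ and satisfy $s'=u=0$ for $\ell\ge\ell_*$, for some $0<\ell_0<\ell_*$. Let $M_0(\ell)$ be the matrix of the map $y\mapsto(y,\xi\cdot y+s(\ell)y_1)$. We consider the equation
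\begin{equation}\label{eq:E}\tag{E}
\partial_\ell\sA=\pi J\operatorname{Re}\bigl((u-is')e^{i\vartheta}\bigr)B(M),\qquad\sA(0,\cdot)=\sA^0,
\end{equation}
where $M,J,\vartheta$ are obtained from $\sA(\ell,\cdot)$ and $M_0(\ell)$ by \eqref{eq:GMJ}. This is an ordinary differential equation in $C(I;\R^{d\times d})$. Its right-hand side is Lipschitz on bounded sets, and its value at time $t$ involves only times between $0$ and $t$.

If $d=2$, the control is \emph{admissible} on $I$ when the solution exists for $0\le\ell\le\ell_*$. If $d\ge3$ we require this for all the controls $(\chi s,0)$ and $(s,\chi u)$ with $\chi\in[0,1]$, because we shall cut off in $a'$. By continuous dependence, admissibility is stable under small changes of the background and, after rescaling time, of $I$.

Let $X_0$ be a smooth parametrization which is a graph $(a,f(a))$ near $0$, and let $X$ be its solution. Its background at a label $a$ is $(\nabla f(a),A(a,\cdot))$. Choose cutoffs $\chi_1,\chi_2\in C_c^\infty(\{|a'|<r_0/2\})$ with values in $[0,1]$, such that $\chi_2(0)=1$ and $\chi_1=1$ on $\operatorname{supp}\chi_2$. If $d=2$, take $\chi_1=\chi_2=1$. Define
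\[
h^\eps(a)=\chi_1(a')\,a_1\,s(\ell)+\frac\pi2\eps\,\chi_2(a')\,|a_1|\,u(\ell),\qquad\ell=\eps\log\frac1{|a_1|}.
\]
This function is smooth and supported in $\{|a_1|\le e^{-\ell_0/\eps}\}$. As $\eps\to0$,
\begin{equation}\label{eq:hsmall}
\|h^\eps\|_\infty\to0,\qquad\|\nabla h^\eps\|_\infty\le\|s\|_\infty+o(1).
\end{equation}
In particular, $u$ costs nothing in $C^1$. Let $X^\eps$ be the regular solution with datum $X_0+h^\eps e_d$.

\begin{prop}[Convergence to \eqref{eq:E}]\label{prop:effective}
Suppose that $(s,u)$ is admissible on $I$ for the background at $0$, and let $M(\ell,t)$ correspond to the solution of \eqref{eq:E}. If $r_0$ is small enough, then for each $\ell\in(0,\ell_*]$,
\[
\nabla X^\eps_t(e^{-\ell/\eps}e_1)\to M(\ell,t)\qquad\text{as }\eps\to0,\text{ uniformly in }t\in I.
\]
\end{prop}

\begin{proof}
For $\bar a=(0,a')\in S$, let $\sA_{\bar a}$ solve \eqref{eq:E} with the background at $\bar a$ and the control $(\chi_1(a')s,\chi_2(a')u)$. If $r_0$ is small, these solutions exist on $[0,\ell_*]\times I$ and are uniformly bounded.

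\emph{Step 1: uniform bounds.} Put $r_*=e^{-\ell_*/\eps}$ and use the weight
\[
\mu_\eps(r)=\max\bigl\{1,\ \eps\max(r,r_*)^{-1/2}\bigr\}.
\]
Thus $\mu_\eps(r)=1$ for $r\ge\eps^2$, and $\omega_\eps(r)=\eps$ for $r_*\le r\le\eps^2$. Direct differentiation gives
\[
|\nabla^2h^\eps(a)|\le C+\frac{C\eps}{\max(|a_1|,r_*)},\qquad
|\nabla h^\eps(a_1,a')-\nabla h^\eps(-a_1,a')|\le C|a_1|+C\eps\mathbf 1_{\{|a_1|\ge r_*\}}.
\]
The first bound controls pairs of points on the same side of $\{a_1=0\}$, and the second reduces the other pairs to this case. They yield $[\nabla X_0^\eps]_{\mu_\eps}\le C$. Since $\int_0^1\omega_\eps(r)\diff r/r\le\ell_*+C$, Lemma~\ref{lem:flat} also gives $\Lambda(X_0^\eps)\le C$.

Let $\Lambda_*$ be an upper bound for $\Lambda(X^\eps_0)$, for $\Lambda(X_t)$ on $I$, and for all $|\sA_{\bar a}|$. Let $I_\eps$ be the largest subinterval of $I$ containing $0$ on which $\Lambda(X^\eps_t)\le\Lambda_*+1$. By \eqref{eq:lip}, \eqref{eq:WF} and \eqref{eq:gronwall}, the bi-Lipschitz constant of $X^\eps_t$ and $[\nabla X^\eps_t]_{\mu_\eps}$ are bounded on $I_\eps$, uniformly in $\eps$. All estimates below are uniform in $t\in I_\eps$.

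\emph{Step 2: large scales.} We claim that
\begin{equation}\label{eq:outer}
A_r^\eps(a,t)-A_r(a,t)\to0\qquad\text{uniformly on }\{\max(r,\sd(a))\ge\eps^2\}.
\end{equation}
For each fixed $r_1>0$ the convergence is uniform on $\{r\ge r_1\}$, by Lemma~\ref{lem:stability}. If $r\le r_1$ and $\max(r,\sd(a))\ge\eps^2$, then \eqref{eq:flat} gives $|A^\eps_r-A^\eps_{r_1}|+|A_r-A_{r_1}|\le Cr_1^{1/2}$. This proves \eqref{eq:outer}.

\emph{Step 3: intermediate scales.} For $\bar a\in S$ and $\ell_\eps:=2\eps\log(1/\eps)\le\ell\le\ell_*$, set
\[
\sA^\eps_{\bar a}(\ell,t)=A^\eps_r(\bar a,t),\qquad r=e^{-\ell/\eps}.
\]
By \eqref{eq:flat} this function is uniformly Lipschitz in $\ell$, and by \eqref{eq:outer} its value at $\ell_\eps$ tends to $A(\bar a,t)$. We claim that it solves the differential equation for $\sA_{\bar a}$ up to an error that tends to zero, uniformly in $\bar a$ and in $\ell\ge\ell_1$, for every $\ell_1>0$.

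It is enough to check this along sequences $\eps\to0$ on which $\bar a$, $\ell$ and $t$ converge, and we may pass to subsequences. Write
\[
r^{-1}\bigl(X_t^\eps(\bar a+ry)-X_t^\eps(\bar a)\bigr)=M^\eps y+\eps Z^\eps(y),\qquad M^\eps=\nabla X^\eps_t(\bar a+re_1).
\]
Then $\partial_iZ^\eps$ is the function $U$ of Proposition~\ref{prop:profile} for $Y=WX^\eps$ and $R=0$, where $W=\partial_i$ near $S$. Since
\[
\partial_1h^\eps=\chi_1(s-\eps s')+\tfrac\pi2\eps\chi_2(\sgn a_1)(u-\eps u'),
\]
that proposition applies with $c=\chi_2u-i\chi_1s'$ for $\partial_1Z^\eps$, and with $c=0$ for the other derivatives. As in its proof, $M^\eps$ differs by $o(1)$ from the matrix given by \eqref{eq:GMJ}. By \eqref{eq:Ubound} and $Z^\eps(0)=0$, we may assume that $M^\eps\to M$ and $Z^\eps\to Z$ in $W^{1,1}_{\mathrm{loc}}$, and that $J$ and $\vartheta$ converge. Integrating the profile, we get
\[
\cN(M)\cdot Z(y)=\tfrac\pi2J\operatorname{Re}(ce^{i\vartheta})\,|y_1|+\text{an odd function of }y_1.
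\]

By \eqref{eq:dA},
\[
\partial_\ell\sA_{\bar a}^\eps=\frac1\eps\int_{\R^m}\Gamma(M^\eps y+\eps Z^\eps)\otimes\cN(M^\eps+\eps\nabla Z^\eps)\diff y.
\]
The integrand is supported in a fixed ball, $\eps\nabla Z^\eps$ is bounded, and the integral vanishes if $Z^\eps$ is replaced by $0$. By dominated convergence, the right-hand side tends to the first variation in the direction $Z$. An integration by parts and Cramer's rule identify this variation as
\[
\int_{\R^m}\nabla\Gamma(My)\;\cN(M)\cdot Z(y)\diff y.
\]
Since $\nabla\Gamma$ is even, the odd part of $\cN(M)\cdot Z$ does not contribute. Moreover, $\nabla K=\int_0^\infty\nabla\Gamma_\varrho\diff\varrho/\varrho$ away from the origin, so
\[
\int_{\R^m}\nabla\Gamma(My)|y_1|\diff y=2\int_{\R^{m-1}}\int_0^\infty\lambda^{m+1}\nabla\Gamma\bigl(\lambda M(1,y')\bigr)\frac{\diff\lambda}\lambda\diff y'=2B(M).
\]
The limit is therefore $\pi J\operatorname{Re}(ce^{i\vartheta})B(M)$, which proves the claim. Gronwall's lemma in $C(I_\eps)$, followed by $\ell_1\to0$, now gives $\sA^\eps_{\bar a}-\sA_{\bar a}\to0$ uniformly on $S\times[\ell_\eps,\ell_*]\times I_\eps$.

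\emph{Step 4: conclusion.} Suppose that $\max(r,\sd(a))<\eps^2$. Let $\bar a\in S$ be nearest to $a$, and let $\bar r=\max(r,\sd(a),r_*)$. By \eqref{eq:near}, $|A^\eps_r(a)-A^\eps_{\bar r}(\bar a)|\le C\eps^{2/3}$. Together with Steps 2 and 3 this gives $\Lambda(X^\eps_t)\le\Lambda_*+o(1)$ on $I_\eps$. By continuity, $I_\eps=I$ for small $\eps$. Finally, \eqref{eq:near} and Step 3 show that $A^\eps(e^{-\ell/\eps}e_1,\cdot)$ converges uniformly to $\sA_0(\ell,\cdot)$. Since $\nabla X_0^\eps(e^{-\ell/\eps}e_1)\to M_0(\ell)$, the proposition follows from \eqref{eq:normal}.
\end{proof}

\section{Turning the normal}\label{sec:turning}

In this section $\xi=0$, and $I$ is the interval between $0$ and $t_0\ne0$. We say that $\sA^0$ has property $\mathrm T(t_0,\eta,\theta)$ if there is an admissible control with $\|s\|_\infty<\eta$ such that the vectors $\cN(M(\ell,t_0))$, for two values of $\ell$, form an angle greater than $\theta$.

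Write $M=(z,E)$. The matrix $E(t)$ does not depend on $\ell$. Indeed, if $E^0$ is its value at $\ell=0$, then by \eqref{eq:B} the right-hand side of \eqref{eq:E} is tangent to the closed affine subspace $\{\sA:\sA E^0=\sA^0E^0\}$. Let $\Pi$ be the orthogonal projection onto the plane $(\ran E(t_0))^\perp$. The angle between two of the normals is then the angle between the corresponding vectors $\Pi z(\ell,t_0)$.

Central kernels and $K_{\mathrm{BS}}$ have two features in common: $\operatorname{div}K=0$ away from the origin, and $q$ is constant, equal to $0$ and $1/2$ respectively. These features make \eqref{eq:E} explicitly solvable.

\begin{lemma}[Explicit solutions]\label{lem:explicit}
Let $K$ be central or $K=K_{\mathrm{BS}}$. Suppose that $u-is'=\sigma'(\ell)e^{i\phi}$ for $\ell\ge\ell_1$, where $\phi$ is constant, $\sigma$ is real and $\sigma(\ell_1)=0$. Let $\sA,z,J$ denote the values at $\ell_1$. Put $\lambda(t)=\pi J(t)\cos(qt+\phi)$, and let $w$ solve
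\[
\dot w=\sA w-\lambda\bar K(z,E),\qquad w(0)=-(\sin\phi)\,e_d.
\]
As long as $z(t)+\sigma w(t)\notin\ran E(t)$ for all $t\in I$, the solution of \eqref{eq:E} exists and is given by
\[
\sA_\sigma=\sA+\lambda\int_0^\sigma B(z+\varsigma w,E)\diff\varsigma,\qquad z_\sigma=z+\sigma w,\qquad J_\sigma=J.
\]
\end{lemma}

\begin{proof}
Define $\sA_\sigma$ and $z_\sigma$ by these formulas. Since $\tr B=0$ and $BE=0$, the matrix $\sA_\sigma$ generates the same $J$ and $E$ as $\sA$. By \eqref{eq:B},
\[
B(z_\varsigma,E)z_\sigma=-\bar K(z_\varsigma,E)+(\sigma-\varsigma)B(z_\varsigma,E)w=\partial_\varsigma\bigl[(\sigma-\varsigma)\bar K(z_\varsigma,E)\bigr].
\]
Therefore
\begin{equation}\label{eq:Az}
(\sA_\sigma-\sA)z_\sigma=-\sigma\lambda\bar K(z,E),
\end{equation}
that is, $\dot z_\sigma=\sA_\sigma z_\sigma$. Also, $z_\sigma(0)$ is the first column of $M_0(\ell)$. So $M=(z_\sigma,E)$, and \eqref{eq:E} holds.
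\end{proof}

\begin{prop}[Short times]\label{prop:short}
Let $K\not\equiv0$. For each of the following statements there are orthonormal coordinates with this property: for every $\Lambda_0$ there is $T\in(0,1]$ such that the statement holds whenever $0<|t_0|\le T$ and $|\sA^0|\le\Lambda_0$.
\begin{enumerate}[\rm(a)]
\item If $K$ is central, $\mathrm T(t_0,\eta,\theta)$ holds for all $\eta>0$ and $\theta<\pi$.
\item If $K$ is not central, $\mathrm T(t_0,\eta,\theta_K)$ holds for all $\eta>0$.
\item If $K$ is not central, $\mathrm T(t_0,\eta_K,\theta)$ holds for all $\theta<\pi$.
\end{enumerate}
Here $\theta_K,\eta_K>0$ depend only on $K$.
\end{prop}

\begin{proof}
(a) By Lemma~\ref{lem:nondeg} we may assume that $\bar\Omega(e_1,\dots,e_m)\ne0$. For $T$ small, $\bar\Omega(M(0,t))$ does not vanish on $I$. Apply Lemma~\ref{lem:explicit} with $\ell_1=0$ and $\phi=0$. By \eqref{eq:Omegabar} and Duhamel's formula, $w+\gamma z\in\ran E$, where
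\[
\gamma(t)=\pi\int_0^tJ\,\bar\Omega(z,E)
\]
is strictly monotone. Hence $z_\sigma=(1-\sigma\gamma)z$ modulo $\ran E$, and we may let $\sigma$ run monotonically from $0$ to a value as close as we wish to $1/\gamma(t_0)$. In this limit $\Pi G(t_0)e_1\to0$. The area spanned by $\Pi G(t_0)e_1$ and $\Pi G(t_0)e_d$ does not change, because $J$ and $E$ do not. So $|\Pi G(t_0)e_d|\to\infty$.

After this first stage we put $u=0$ and let $s$ take the values $\pm\eta/2$. Since $\vartheta=0$, the matrix $\sA$ no longer changes. The angle between the vectors $\Pi G(t_0)(e_1\pm\frac\eta2e_d)$ is as close to $\pi$ as we wish. The same formulas give existence for $(\chi s,0)$ and $(s,\chi u)$, so the control is admissible.

(b), (c) We use controls with two stages. In the first, $u=0$ and $s$ follows a fixed path from $0$ to a value $s_*$. In the second, $s=s_*$ and $u=(1+s_*^2)\sigma'(\ell)/t_0$, where $\sigma$ runs monotonically from $0$ to a small value $\sigma_*$. Consider $\tilde\sA(\ell,\tau)=t_0\sA(\ell,t_0\tau)$ for $0\le\tau\le1$. As $t_0\to0$, its initial value tends to zero uniformly for $|\sA^0|\le\Lambda_0$, and its equation converges on bounded sets. In the limit, $\tilde\sA=0$ during the first stage, and during the second
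\[
\partial_\sigma\tilde\sA=\pi(\det G)B(G\hat M),\qquad\partial_\tau G=\tilde\sA G,\qquad\hat M=(\hat z,e_2,\dots,e_m),\quad\hat z=\frac{e_1+s_*e_d}{(1+s_*^2)^{1/2}}.
\]
This equation is solvable for small $\sigma$, uniformly over all isometries $\hat M$. At $\tau=1$ we have $G=\mathrm{Id}+\pi\sigma B(\hat M)+O(\sigma^2)$, so by \eqref{eq:B}
\begin{equation}\label{eq:rotation}
\cN(\hat M)\cdot G\hat z=-\sigma q(\hat M)+O(\sigma^2).
\end{equation}
By continuous dependence, for small $|t_0|$ the control is admissible and $M(\cdot,t_0)$ is uniformly close to its limit.

For (b), choose coordinates with $q(e_1,\dots,e_m)\ne0$ and take $s\equiv0$. By \eqref{eq:rotation}, a small $\sigma_*\ne0$ turns the limiting normal through a positive angle, which we call $2\theta_K$.

For (c), choose coordinates with $q(e_d,e_2,\dots,e_m)\ne0$. Let $s$ go from $0$ to $-s_*$ and then to $s_*$, with $s_*$ large. Between $-s_*$ and $s_*$, the limiting vector $\Pi z$ turns through the angle $2\arctan s_*$. By \eqref{eq:rotation}, a small $\sigma_*$ of the right sign turns it further in the same sense, through an angle that is bounded below as $s_*\to\infty$. Fix $s_*$ so that the total exceeds $\pi$, and put $\eta_K=s_*+1$. For small $|t_0|$ the total still exceeds $\pi$, so two of the normals are opposite.
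\end{proof}

\begin{prop}[All times]\label{prop:long}
Let $K=K_{\mathrm{Ag}}$, or let $K=K_{\mathrm{BS}}$ and $\tr\sA^0=0$. Then $\mathrm T(t_0,\eta,\theta)$ holds for all $t_0\ne0$, $\eta>0$ and $\theta<\pi$.
\end{prop}

\begin{proof}
For $K_{\mathrm{Ag}}$ we have $\bar\Omega<0$ everywhere, so the proof of Proposition~\ref{prop:short}(a) applies for every $t_0$.

Let $K=K_{\mathrm{BS}}$, so that $J=1$. By reflection and time reversal we may assume that $t_0>0$. We build the control from successive stages as in Lemma~\ref{lem:explicit}. A stage with $\phi=-\tau/2$ will be called a \emph{$\tau$-move}. It changes $s$ by $\sigma\sin(\tau/2)$. For the state reached so far, define
\[
g=\frac{z^\perp\cdot(\sA+\sA^T)z}{|z|^4},\qquad H(\tau)=\frac{s}{1+s^2}\sin\frac\tau2+\int_0^\tau g(t)\sin\frac{\tau-t}2\diff t\quad(0\le\tau\le t_0).
\]
Differentiating $z^\perp\cdot w$ and $\beta=z\cdot w/|z|^2$, we find for a $\tau$-move
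\[
w=\beta z+\sin\frac{\tau-t}2\,\frac{z^\perp}{|z|^2},\qquad\dot\beta=g\sin\frac{\tau-t}2,\qquad\beta(0)=\frac s{1+s^2}\sin\frac\tau2.
\]
Consequently,
\begin{equation}\label{eq:zero}
z_\sigma(t)=0\iff t=\tau+2\pi j\ \text{ and }\ 1+(-1)^j\sigma H(t)=0\ \text{ for some }j\in\mathbb Z.
\end{equation}
The matrix $B=\nabla K$ is symmetric, so \eqref{eq:Az} gives the value of $g$ after the move:
\begin{equation}\label{eq:g}
g_\sigma=\frac{z_\sigma^\perp\cdot(\sA+\sA^T)z_\sigma-\sigma(1+\sigma\beta)\cos\frac{t-\tau}2}{|z_\sigma|^4}.
\end{equation}

If $t_0<2\pi$, the $0$-move is defined for all $\sigma\in\R$, because $H(0)=0$. It does not change $s$, and $w(t_0)\ne0$. The directions of $z_\sigma(t_0)$ become opposite as $\sigma\to\pm\infty$, which proves the result in this case. From now on $t_0\ge2\pi$.

\emph{Step 1: amplification of $H$.} Call $t_1\in[0,t_0]$ \emph{leading} if $H(t_1)\ne0$ and $t_1$ is the first point at which $|H|$ attains its maximum over $(t_1+2\pi\mathbb Z)\cap[0,t_0]$. In that case $t_1>0$, and by \eqref{eq:zero} the $t_1$-move is defined for $|\sigma|<1/|H(t_1)|$. We claim that, as $\kappa=1+\sigma H(t_1)\downarrow0$,
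\begin{equation}\label{eq:amplify}
H_\sigma(t)\text{ is bounded if }t<t_1,\qquad|H_\sigma(t)|\to\infty\text{ if }t_1<t<t_1+2\pi,
\end{equation}
for each fixed $t\in[0,t_0]$. Indeed, $t_1$ is the only zero of the limit of $z_\sigma$ before $t_1+2\pi$. Near $t_1$ we have $1+\sigma\beta=\kappa+O((t-t_1)^2)$, and $|z_\sigma|^2$ is comparable to $\kappa^2+(t-t_1)^2$. By \eqref{eq:g}, $g_\sigma=-\sigma\kappa|z_\sigma|^{-4}+O(|z_\sigma|^{-2})$ there. The first term has constant sign and integral comparable to $\kappa^{-2}$ in absolute value. The second has integral $O(\kappa^{-1})$. Since $\sin\frac{t-t_1}2>0$ for $t_1<t<t_1+2\pi$, the claim follows.

\emph{Step 2: a first leading time.} Fix a small $\eta'>0$. Initially $s=0$, and a $0$-move changes $g(0)$ into $g(0)-\sigma$. So we may assume that $g(0)\ne0$, and then $H(\tau)\ne0$ for some $\tau\in(0,2\pi)$. Consider the $\tau$-move on the time interval $[0,2\pi]$ only. By \eqref{eq:g}, $H_\sigma(2\pi)$ is real analytic for $|\sigma|<1/|H(\tau)|$. By Step 1, applied with $2\pi$ in place of $t_0$, it is unbounded. It is therefore nonzero for some $\sigma$ so small that $|\sigma|<\eta'$ and the move is defined on all of $[0,t_0]$. After this move there is a leading time $t_1\in2\pi\mathbb N$. It satisfies
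\begin{equation}\label{eq:cheap}
|\sin(t_1/2)|<\eta'|H(t_1)|.
\end{equation}

\emph{Step 3: iteration.} Let $t_1<t_0$ be a leading time satisfying \eqref{eq:cheap}, and put $t_2=\min(t_1+\pi,t_0)$. By \eqref{eq:amplify}, a $t_1$-move makes $|H(t_2)|$ larger than $1/\eta'$ and than all the values $|H(t_2-2\pi j)|$, $j\ge1$. This move changes $s$ by less than $\eta'$. The new state has a leading time in $[t_2,t_0]$ that satisfies \eqref{eq:cheap}. After at most $t_0/\pi$ such moves, $t_0$ itself is leading and satisfies \eqref{eq:cheap}.

Choose $\delta\in(0,1)$ with $(1+\delta)|H(t_0-2\pi j)|<|H(t_0)|$ for $1\le j\le t_0/2\pi$. Take $\tau$ slightly larger than $t_0$. By \eqref{eq:zero}, the $\tau$-move can be run from $\sigma=0$ to $\sigma=-(1+\delta)/H(t_0)$. The final vector $z_\sigma(t_0)$ tends to $-\delta z(t_0)$ as $\tau\downarrow t_0$, so the angle is as close to $\pi$ as we wish. The whole control satisfies $\|s\|_\infty\le(t_0/\pi+3)\eta'$, which is less than $\eta$ for small $\eta'$.
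\end{proof}

\section{Loss of \texorpdfstring{$C^1$}{C1} and Lipschitz regularity}\label{sec:C1}

We first combine finitely many creases in order to cover a compact set of times.

\begin{lemma}\label{lem:round}
Let $X_0$ be a smooth parametrization which is a graph near $0$, with $\nabla f(0)=0$. Let $\mathcal J\subset\R\setminus\{0\}$ be compact, and suppose that $A(0,\cdot)$ has property $\mathrm T(t_0,\eta,\theta)$ for all $t_0\in\mathcal J$. For every $\delta>0$ there is $h\in C_c^\infty(\{0<|a|<\delta\})$, with $|h|<\delta$ and $|\nabla h|<\eta$, such that the solution $\tilde X$ with datum $X_0+he_d$ satisfies the following.
\begin{enumerate}[\rm(i)]
\item For each $t\in\mathcal J$ there are two labels in $\{|a|<\delta\}$ at which the normals of $\tilde X_t$ form an angle greater than $\theta$.
\item $|\tilde A(0,t)-A(0,t)|<\delta$ for $|t|\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
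For each $t_0\in\mathcal J$ choose a control and two values of $\ell$ as in property $\mathrm T$. By continuous dependence, they work for all times in a compact neighborhood of $t_0$ and for all backgrounds close to $(0,A(0,\cdot))$. Cover $\mathcal J$ by finitely many such neighborhoods $O_1,\dots,O_n$, and let $\mathcal U$ be an open neighborhood of $(0,A(0,\cdot))$ that serves for all of them. Choose labels $a^1,\dots,a^n$ whose backgrounds belong to $\mathcal U$, and which are the centers of disjoint closed balls $B_i\subset\{0<|a|<\delta\}$.

For $i=1,\dots,n$ in turn, we apply Proposition~\ref{prop:effective} at $a^i$ to the current smooth datum, with the $i$-th control and with support in $B_i$. For small $\eps$ this produces two labels in $B_i$ at which the angle exceeds $\theta$ for all $t\in O_i$. By Lemma~\ref{lem:local}, as $\eps\to0$ the changes in $A$ and $\nabla X$ tend to zero, locally uniformly in time, at $0$, at $a^{i+1},\dots,a^n$, and at the labels produced earlier. So the remaining backgrounds stay in $\mathcal U$, the earlier angles stay above $\theta$, and (ii) is maintained. The bounds for $h$ follow from \eqref{eq:hsmall}, because the supports are disjoint.
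\end{proof}

The second lemma transfers these oscillations to a limit domain.

\begin{lemma}\label{lem:limit}
To each smooth parametrization $Z$ and each $j\ge1$ one can assign $\delta_j(Z)\in(0,1/j)$ so that the following holds. Let $X_0$ be a parametrization of $\partial D_0$, and let $X_0^j$ be smooth parametrizations with $\|X_0-X_0^j\|_\infty<\delta_j(X_0^j)$ for all $j$. Then $D_0$ has a unique global patch solution. Suppose in addition that, for some $t$, there are labels $a_j,b_j\to a$ such that the angles between $\nu^j(a_j,t)$ and $\nu^j(b_j,t)$ have lower limit $\theta>0$. Then $D_t$ is not $C^1$ near $\Phi_t(X_0(a))$. If $\theta=\pi$, it is not Lipschitz near that point.
\end{lemma}

\begin{proof}
Let $D^j_t$ be the solution with datum $Z=X_0^j$. Choose $r_j<1/j$ with the following property. If $|t|\le j$, $x\in\partial D_t^j$, and $w$ is a unit vector whose product with the outer normal at $x$ is at most $-1/j$, then $x+r_jw\in D^j_t$ and $x-r_jw\notin D^j_t$, and both points are farther than $r_j/2j$ from $\partial D_t^j$. Take $\eta_j<r_j/2j$, and let $\delta_j$ be given by Lemma~\ref{lem:stability} for $T=j$ and $\eta=\eta_j$. We take $\eta_j$ and $\delta_j$ so small that the right-hand side of \eqref{eq:osgood} is less than $1/j$ for $e\le\eta_j+C\delta_j$.

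For fixed $i$ and all large $j$ we have $\|X_0^j-X_0^i\|_\infty<\delta_i$. By Lemma~\ref{lem:stability}, the velocities $v^j$ and the flows $\Phi^j$ converge uniformly on bounded time intervals. The $v^j$ are uniformly log-Lipschitz, so $\Phi=\lim\Phi^j$ is the flow of the log-Lipschitz field $v=\lim v^j$. Put $D_t=\Phi_t(D_0)$. By \eqref{eq:osgood}, $\|K*\chi_{D_t}-v^i(t)\|_\infty\le1/i$ for $|t|\le i$. Hence $v=K*\chi_{D_t}$, and $D_t$ is a patch solution. The flow of any patch solution from $D_0$ is within $\eta_i$ of $\Phi^i$ for $|t|\le i$, which proves uniqueness.

Suppose that, near $x=\Phi_t(X_0(a))$, the set $D_t$ is the subgraph in a direction $e$ of a function with Lipschitz constant $\lambda$. Let $w$ be a unit vector whose angle with $e$ is less than $\pi/2-\arctan\lambda$. The points $x_j=X^j_t(a_j)$ converge to $x$. If $\nu^j(a_j,t)\cdot w\le-1/j$ for a large $j$, then Lemma~\ref{lem:stability} gives $x_j+r_jw\in D_t$ and $x_j-r_jw\notin D_t$. This is impossible for such a subgraph. Hence every limit point of $\nu^j(a_j,t)$ has nonnegative product with all these $w$, and so forms an angle at most $\arctan\lambda$ with $e$. The same is true for $b_j$. Therefore $\theta\le2\arctan\lambda<\pi$. If $D_t$ is $C^1$ near $x$, then $\lambda$ can be taken arbitrarily small, which contradicts $\theta>0$.
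\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification} for $k=1$]
We use the coordinates of Proposition~\ref{prop:short}, and in its cases (a), (b) and (c) we set, respectively,
\[
(\eta_j,\theta_j)=(1/j,\ \pi-1/j),\qquad(1/j,\ \theta_K),\qquad(\eta_K,\ \pi-1/j).
\]
Let $X_0^0$ parametrize the boundary of a smooth convex domain which coincides with $\{x_d<0\}$ near the origin, with $X_0^0(a)=(a,0)$ for small $a$. Choose $\Lambda_0>\sup_{|t|\le1}|A(0,t)|$, and let $T$ be given by Proposition~\ref{prop:short}.

We construct $X_0^j=X_0^{j-1}+h_je_d$ by induction, applying Lemma~\ref{lem:round} with $\mathcal J=\{T/j\le|t|\le T\}$ and $(\eta,\theta)=(\eta_j,\theta_j)$. At each step we take $\delta<2^{-j}$ so small that:
\begin{itemize}
\item the support of $h_j$ is disjoint from the earlier supports;
\item the inequality $\sup_{|t|\le1}|A^j(0,t)|<\Lambda_0$ still holds;
\item $\delta<2^{-j}\delta_i(X_0^i)$ for all $1\le i<j$.
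\end{itemize}
Each $X_0^j$ is flat near $0$, so Proposition~\ref{prop:short} applies again with the same $T$.

The function $\sum_jh_j$ is $C^1$ in cases (a) and (b), because the supports are disjoint and $\eta_j\to0$. In case (c) it is Lipschitz. Let $D_0$ be the domain with parametrization $X_0=X_0^0+\sum_jh_je_d$. Then $\|X_0-X_0^i\|_\infty<\delta_i(X_0^i)$ for every $i\ge1$. By Lemma~\ref{lem:limit} with $a=0$, the patch solution exists and is unique. For $0<|t|\le T$, the domain $D_t$ is not Lipschitz in cases (a) and (c), and is not $C^1$ in case (b). This covers both classes for every $K\not\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
The $C^1$ embeddings form an open subset of $C^1(\Sigma;\R^d)$, and hence a Baire space in which the smooth embeddings are dense. Let $(V_i)$ be a countable base of nonempty open sets of $\Sigma$. Let $\mathcal S_{ij}$ be the set of smooth embeddings whose solution has, for each $t$ with $1/j\le|t|\le j$, two labels in $V_i$ at which the normals form an angle greater than $\pi-1/j$.

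Both kernels are invariant under rotations. After a rigid motion, any smooth embedding is a graph with $\nabla f(0)=0$ in a chart centered at a point of $V_i$. For $K_{\mathrm{BS}}$ we have $\tr A=0$, since $\operatorname{div}K_r=0$. Proposition~\ref{prop:long} and Lemma~\ref{lem:round}, with $\eta$ and $\delta$ small, show that $\mathcal S_{ij}$ is dense. Therefore
\[
\mathcal O_{ij}=\bigcup_{Z\in\mathcal S_{ij}}\bigl\{X_0:\ \|X_0-Z\|_\infty<\delta_j(Z)\bigr\}
\]
is open and dense among the $C^1$ embeddings.

Let $X_0\in\bigcap_{i,j}\mathcal O_{ij}$, $t\ne0$ and $a\in\Sigma$. Choose sets $V_{i(j)}$ shrinking to $a$, and embeddings $X_0^j\in\mathcal S_{i(j)j}$ with $\|X_0-X_0^j\|_\infty<\delta_j(X_0^j)$. Lemma~\ref{lem:limit} applies with $\theta=\pi$, so $D_t$ is not Lipschitz near $\Phi_t(X_0(a))$. Every point of $\partial D_t$ is of this form.
\end{proof}

\end{document}
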